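\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\title{\boldmath Sparseness and phase separation in the D1-D5 CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the microcanonical entropy of the D1-D5 CFT in the supergravity regime, when the radius $R_T$ of the $T^4$ is much larger than the AdS radius $R$. It was recently conjectured that intermediate energies are dominated by a lattice of localized black holes, whose entropy is linear in the energy with an unknown coefficient that might violate the sparseness condition. We show that every static, circularly symmetric NS-NS black hole in $AdS_3\times S^3\times T^4$ obeys $S\le 2\pi RE$, for any $R_T$ and any horizon topology, and that the lattice obeys this bound with a strictly smaller coefficient. We then construct smooth initial data containing one large black hole, whose entropy approaches $2\pi RE$ throughout the range $c(R/R_T)^4\ll RE<c/6$, with an explicit bound on the correction. With the usual identification of black hole and microcanonical entropies, it follows that the lattice does not dominate, and that the leading entropy equals that of the free symmetric orbifold.}

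\begin{document}
\maketitle
\flushbottom

\section{Introduction and summary of results}

When a conformal field theory has exactly marginal couplings, one can ask how its density of states changes between weak and strong coupling. In two dimensions modular invariance gives a partial answer. Consider a theory with large central charge $c$ on a circle of radius $R$, and measure energies from the ground state. Hartman, Keller and Stoica \cite{HKS} showed that if the spectrum is sparse, meaning $S(E)\le 2\pi RE$ for $RE\le c/12$, then at leading order the entropy is bounded by
\begin{equation}\label{eq:orb}
S_{\rm orb}(E)=\begin{cases}2\pi RE, & RE\le c/6,\\[2pt] 2\pi\sqrt{\frac c3\left(RE-\frac c{12}\right)}, & RE\ge c/6,\end{cases}
\end{equation}
and equals it for $RE>c/6$. Free symmetric orbifolds saturate \eqref{eq:orb} at all energies.

The D1-D5 CFT has both a free orbifold point and a regime described by supergravity on $AdS_3\times S^3\times T^4$. In the latter regime the BTZ black hole touches the line $S=2\pi RE$ only at $RE=c/6$. Black holes localized on the $S^3$ are known analytically \cite{BH,BDHW} and numerically \cite{DS}, and they lie well below this line. Dias and Santos \cite{DS} suggested that one may need to localize on the $T^4$ in order to approach it.

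Localization on a large torus, $R_T\gg R$, was studied by Aharony, Frumkin and Mehl \cite{AFM}. They argued heuristically that the entropy of a single black hole with horizon $S^5\times S^3$ eventually becomes concave, so that there is an optimal black hole with a size of order $R$. They conjectured that a lattice of such black holes dominates for $c(R/R_T)^4\ll RE\ll c$. The entropy would then be linear in $E$, and they left open whether its coefficient is above or below $2\pi R$. They also left open the behavior at $RE\sim c$.

In this paper we settle these questions at leading order. We have two results in classical supergravity.

The first is an upper bound. Every static, circularly symmetric black hole in equilibrium, built from the NS-NS fields, obeys
\begin{equation}\label{eq:main1}
S\le S_{\rm orb}(E),
\end{equation}
with equality only for BTZ black holes with $RE\ge c/6$. We assume no symmetry on $S^3\times T^4$, and the horizon may have any topology and any number of components. For a lattice of black holes of fixed size, $S/E$ stays below $2\pi R$ by a finite amount.

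The second is a lower bound. We construct smooth initial data in which a trapped surface covers one large region of the torus. Inside this region the geometry resembles BTZ at the Hawking-Page temperature, and outside it resembles global $AdS_3$. For any fixed $0<RE/c<1/6$, as $R_T/R\to\infty$, the entropy of these configurations obeys
\begin{equation}\label{eq:main2}
S\ge 2\pi RE-\left(1+o(1)\right)\frac{\pi c}{6}\frac{R^2}{R_T^2}.
\end{equation}
In the range $c(R/R_T)^4\ll RE\ll c$ a single black hole with horizon $S^5\times S^3$ achieves
\begin{equation}\label{eq:main3}
S\ge 2\pi RE-\left(j+o(1)\right)\frac{R^2}{R_T^2}\sqrt{\frac{cRE}{6}},
\end{equation}
where $j\approx3.83$ is the first positive zero of the Bessel function $J_1$.

To translate these results to the CFT we use two standard assumptions, stated in section \ref{sec:micro}. We conclude that the lattice does not dominate, and that $S(E)=S_{\rm orb}(E)$ at leading order for all $RE\gg c(R/R_T)^4$. We do not construct the static solutions to which our initial data should settle. The correction terms in \eqref{eq:main2} and \eqref{eq:main3} are established only as bounds.

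Several ingredients come from earlier work. The picture of a large black hole as a bubble of the deconfined phase is that of the plasma balls of \cite{AMW}. Our change of variables for static solutions is a form of the duality between BTZ and the black string \cite{HH,HW}. The upper bound uses a divergence identity of the type introduced by Robinson \cite{Robinson}, in a form modeled on \cite{AM}; see \cite{CGW} for another application to AdS black holes. The initial data are an analog of those of Brill and Lindquist \cite{BL}, which were extended to dilaton gravity in \cite{Ortin,CGP}.

We set up the equations and boundary conditions in section \ref{sec:conv}. In section \ref{sec:upper} we derive the upper bound, and in section \ref{sec:lower} we construct the initial data. In section \ref{sec:micro} we combine the two to obtain the phase diagram, and explain why the lattice loses. Section \ref{sec:concl} contains our conclusions. A smoothing step in the construction is carried out in appendix \ref{app:smooth}.

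\section{Conventions and boundary conditions}\label{sec:conv}

We use the NS-NS description of the theory, with $c=6Q_1Q_5$, and from here on we set $R=1$. We always take the classical limit $Q_1\gg Q_5\gg1$ first, at fixed $R_T$.

\subsection{Static configurations}

Let $f=2(\Phi-\Phi_\infty)$, where $\Phi$ is the dilaton. In the string frame we consider
\begin{equation}\label{eq:ansatz}
ds^2=-A^2dt^2+r^2d\phi^2+g,\qquad H=dB\wedge dt\wedge d\phi+h .
\end{equation}
Here $\phi\simeq\phi+2\pi$, and $g$ and $h$ are a metric and a closed three-form on a connected eight-dimensional base. The functions $A,r,B,f$ depend only on the base. This ansatz includes the lattice of \cite{AFM}, and after S-duality also the black holes of \cite{BDHW,DS}. Define
\begin{equation}
\omega=e^{-f}Ar,\qquad V=\frac{dB}{Ar},\qquad \mathcal LX=\frac1\omega\nabla\cdot(\omega\nabla X),
\end{equation}
where $\nabla$ refers to $g$. The field equations that we need are
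\begin{gather}
\mathcal L\log A=\mathcal L\log r=\tfrac12|V|^2,\qquad \nabla\cdot(e^{-f}V)=0,\label{eq:scalars}\\
R_{ij}-\nabla_i\nabla_j\log\omega=\frac{\nabla_iA\nabla_jA}{A^2}+\frac{\nabla_ir\nabla_jr}{r^2}-\tfrac12V_iV_j+\tfrac14h_{ikl}h_j{}^{kl}.\label{eq:einstein}
\end{gather}

The base has one asymptotic end and a compact inner boundary. This boundary consists of regular horizons, where $A=0$ and $|\nabla A|=2\pi T>0$, and of regular axes, where $r=0$ and $|\nabla r|=1$. Horizons and axes may meet at corners. Regularity of $H$ makes $B$ constant on each connected component of the inner boundary. By equilibrium we mean that $T$ is the same on all horizons, and that $B$, which is the chemical potential for wound fundamental strings, is the same on all components. We set $B=0$ there.

\subsection{The asymptotic region}

The boundary conditions need some care, because a large torus leads to very light operators. They are described by the exact supersymmetric solutions for fundamental strings in the throat of the fivebranes \cite{Tseytlin,MP},
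\begin{equation}\label{eq:bps}
\begin{gathered}
g=d\rho^2+d\Omega_3^2+dx^2,\qquad h=2\,{\rm vol}(S^3),\\
A^2=r^2=B=Z^{-1},\qquad Z=4we^{-2\rho},\qquad e^{-f}=w/\bar w .
\end{gathered}
\end{equation}
Here $x$ denotes the coordinates on $T^4$, and $w>0$ is a bounded solution of
\begin{equation}\label{eq:w}
\left(\partial_\rho^2-2\partial_\rho+\nabla^2_{S^3\times T^4}\right)w=0 .
\end{equation}
Equivalently, $Z$ satisfies $\nabla\cdot(e^{2\rho}\nabla Z)=0$. The average $\bar w$ of $w$ over $S^3\times T^4$ is independent of $\rho$, and $w\to\bar w$ at infinity.

A harmonic of $w$ with Laplacian eigenvalue $-\lambda$ decays as $e^{-\Delta\rho}$, with $\Delta=\sqrt{1+\lambda}-1$. These modes are expectation values and not sources. They correspond to the normalizable string states with $SL(2,\mathbb R)$ spin $J=\frac12(1+\sqrt{1+\lambda})$ and weights $(J-1,J-1)$ \cite{KLL}. On a large torus some of them have $\Delta\ll1$.

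We therefore require that $g$, $h$, $f$, $A^2Z$, $r^2Z$ and $BZ$ agree with some solution \eqref{eq:bps} up to terms of order $e^{-2\rho}$. We also require that $A^2-B$ and $r^2-B$ tend to constants, as they do when no sources are turned on. As usual, these asymptotic relations may be differentiated twice.

The limit of $r^2-A^2$ measures $T_{tt}+T_{\phi\phi}$ in the CFT. The light modes do not contribute to this combination, since \eqref{eq:bps} is boost invariant. The stress tensor is traceless, so the energy and the entropy are
\begin{equation}\label{eq:ES}
E=\frac c{12}\Big(1+\lim_{\rho\to\infty}(r^2-A^2)\Big),\qquad S=\frac{\pi c}{3\mathcal V}\int_{\rm horizon}e^{-f}r ,
\end{equation}
where $\mathcal V={\rm Vol}(S^3\times T^4)$. Global $AdS_3$ has $r^2-A^2=-1$ and $E=0$. BTZ has $r^2-A^2=r_+^2$ and $S=\pi cr_+/3$.

\section{An upper bound on the entropy of static black holes}\label{sec:upper}

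In this section $R_T$ is arbitrary. We first express $E$, $S$ and $T$ through three numbers, and then show that the field equations constrain these numbers.

\subsection{A first integral and a Smarr relation}

Let $p=A^2r^2$. Equations \eqref{eq:scalars} imply that both $X=B$ and $X=p-B^2$ solve
\begin{equation}\label{eq:lin}
\nabla\cdot\left(\omega p^{-1}\nabla X\right)=0 .
\end{equation}
Both vanish on the inner boundary. By the maximum principle, $B>0$ in the interior.

At infinity $(p-B^2)/B$ tends to the constant $\eta=\lim(A^2+r^2-2B)$. For any $\varepsilon>0$, the solution $p-B^2-(\eta\pm\varepsilon)B$ of \eqref{eq:lin} thus has a definite sign at large $\rho$, and hence everywhere. Sending $\varepsilon\to0$ gives
\begin{equation}\label{eq:first}
A^2r^2=B(B+\eta).
\end{equation}
We must have $\eta>0$. A negative value would make $p$ negative near the inner boundary, and $\eta=0$ would make $|V|=|\nabla\log B|$ diverge there.

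Now define
\begin{equation}
N=\frac{A}{\sqrt{B+\eta}},\qquad W=\frac r{\sqrt{B+\eta}} .
\end{equation}
From \eqref{eq:lin} and \eqref{eq:first} we have $\mathcal L\log(B+\eta)=|V|^2$ and $V_iV_j=\nabla_i\log B\,\nabla_j\log(B+\eta)$. Substituting in \eqref{eq:scalars} and \eqref{eq:einstein}, the electric field drops out:
\begin{gather}
\mathcal L\log N=\mathcal L\log W=0,\label{eq:harm}\\
R_{ij}-\nabla_i\nabla_j\log\omega=\frac{\nabla_iN\nabla_jN}{N^2}+\frac{\nabla_iW\nabla_jW}{W^2}+\tfrac14h_{ikl}h_j{}^{kl}.\label{eq:ricci}
\end{gather}
The right-hand side of \eqref{eq:ricci} is non-negative, which is the property we will exploit.

Both $N$ and $W$ tend to $1$ at infinity. In the smooth Euclidean geometry $\mathcal L$ is a weighted Laplacian, so the maximum principle applies across horizons and axes. It gives $N<1$ if there is a horizon. Similarly $W<1$ if there is an axis, and $W\equiv1$ otherwise.

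Since $N^2W^2=B/(B+\eta)$, there is a constant $m$ such that at infinity
\begin{equation}\label{eq:m}
1-N^2=\frac{\eta m+o(1)}{B},\qquad 1-W^2=\frac{\eta(1-m)+o(1)}{B}.
\end{equation}
Integrating \eqref{eq:harm} over the base gives
\begin{equation}\label{eq:flux}
2\pi T\int_{\rm horizon}e^{-f}r=\mathcal V\eta m,\qquad \int_{\rm axis}e^{-f}A=\mathcal V\eta(1-m).
\end{equation}
A black hole therefore has $0<m\le1$, with $m=1$ exactly when there is no axis. The number $m$ is the fraction of the fundamental string charge that is carried by the horizons. Defining $\kappa=2\pi T/\sqrt\eta$ and using \eqref{eq:ES}, we find
\begin{equation}\label{eq:thermo}
E=\frac c{12}\big(1+\eta(2m-1)\big),\qquad S=\frac{\pi c}3\,\frac{m\sqrt\eta}{\kappa},\qquad F\equiv E-TS=\frac c{12}(1-\eta).
\end{equation}
BTZ has $m=\kappa=1$ and $\eta=r_+^2$.

\subsection{Two positivity identities}

Let $\psi={\rm artanh}\,N$ and $q=|\nabla\psi|^2$. Since $\nabla\log N=2\nabla\psi/\sinh2\psi$, equation \eqref{eq:harm} becomes $\mathcal L\psi=2q\coth2\psi$. We insert this and \eqref{eq:ricci} into the Bochner formula
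\begin{equation}
\tfrac12\mathcal Lq=|\nabla\nabla\psi|^2+\nabla\psi\cdot\nabla\mathcal L\psi+\left(R_{ij}-\nabla_i\nabla_j\log\omega\right)\nabla^i\psi\nabla^j\psi .
\end{equation}
The second term contains $-4q^2/\sinh^22\psi$, and the third contains the same expression with the opposite sign. What remains is
\begin{equation}
\tfrac12\mathcal Lq=2\coth2\psi\;\nabla\psi\cdot\nabla q+\mathcal D_N,
\end{equation}
with
\begin{equation}
\mathcal D_N=|\nabla\nabla\psi|^2+(\nabla\psi\cdot\nabla\log W)^2+\tfrac14h_{ikl}h_j{}^{kl}\nabla^i\psi\nabla^j\psi\ \ge0 .
\end{equation}
Using $1-N^2=\cosh^{-2}\psi$ and $2\coth2\psi-\tanh\psi=\coth\psi$, we can write this as a divergence,
\begin{equation}\label{eq:div}
\nabla\cdot\Big(\omega\Big[\tfrac12(1-N^2)\nabla q-(q-1)\nabla\log N\Big]\Big)=\omega(1-N^2)\mathcal D_N .
\end{equation}

We now integrate \eqref{eq:div} over the base. At infinity, \eqref{eq:m} gives $\psi=\rho+{\rm const}+o(1)$, so $q\to1$ and $\nabla q\to0$. Since $\omega(1-N^2)$ and $\omega\nabla\log N$ are bounded there, infinity does not contribute. The axes do not contribute because $\omega$ vanishes on them, and the current is bounded at the corners. On the horizons the first term vanishes and $q=\kappa^2$. Using \eqref{eq:flux} we obtain
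\begin{equation}\label{eq:idN}
(\kappa^2-1)\,\mathcal V\eta m=\int\omega\,(1-N^2)\,\mathcal D_N .
\end{equation}
If there is an axis we can repeat the argument with $N$ and $W$ exchanged. On the axis $|\nabla W|^2=1/\eta$, so
\begin{equation}\label{eq:idW}
(\eta^{-1}-1)\,\mathcal V\eta(1-m)=\int\omega\,(1-W^2)\,\mathcal D_W .
\end{equation}
Thus every black hole has $\kappa\ge1$, and every solution with an axis has $\eta\le1$.

Suppose that $\kappa=1$, so that $\mathcal D_N\equiv0$. Then $\nabla\psi$ is a parallel unit vector field, whose flow lines run to infinity. The function $W$ is constant along these lines, so $W\equiv1$. The form $h$ is invariant under the flow. So is $f$, because $\mathcal L\psi=2\coth2\psi$ makes $\omega$ proportional to $\sinh2\psi$ along each line. The boundary conditions then identify the solution as BTZ$\times S^3\times T^4$. In the same way, $\mathcal D_W\equiv0$ forces $N\equiv1$. A solution with both a horizon and an axis therefore has $\kappa>1$ and $\eta<1$.

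\subsection{The sparseness bound}

Equations \eqref{eq:thermo} give the algebraic identity
\begin{equation}\label{eq:deficit}
2\pi E-\kappa S=\frac{\pi c}6\Big[(1-\sqrt\eta)^2+2(1-m)\sqrt\eta\,(1-\sqrt\eta)\Big].
\end{equation}
The right-hand side is non-negative, since either $m=1$ or $\eta<1$. Hence
\begin{equation}\label{eq:sparse}
S\le\frac{2\pi E}{\kappa}\le2\pi E .
\end{equation}
We have $S=2\pi E$ only if $\kappa=\eta=1$, which is BTZ at $E=c/6$.

A solution with an axis has $E<c/6$, by \eqref{eq:thermo}. For $E\ge c/6$ we thus have $m=1$ and $S=S_{\rm orb}(E)/\kappa$. This completes the proof of \eqref{eq:main1}.

In the canonical ensemble, $\kappa\ge1$ says that $F\ge\frac c{12}(1-4\pi^2T^2)$, which is the free energy of BTZ. Similarly, $\eta\le1$ says that $F\ge0$, which is the free energy of thermal AdS. So no other solution in our class dominates at any temperature.

\section{Black holes that approach the bound}\label{sec:lower}

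We now construct the initial data. They are uniform on the $S^3$. We write $\partial$ for the gradient on the torus and $\partial^2$ for its Laplacian.

The input is a fixed smooth function $\hat u$ that changes sign, with $\partial\hat u\ne0$ wherever $\hat u=0$, and a large length $\ell$. We consider two cases:
\begin{enumerate}
\item[(a)] $\hat u$ is defined on the torus of unit radius, and $\ell=R_T$.
\item[(b)] $\hat u$ is defined on $\mathbb R^4$ and equals $-1$ outside a ball, and $\ell\ll R_T$.
\end{enumerate}
In both cases we set $u(x)=\ell\,\hat u(x/\ell)$ on $T^4$, and $u_\pm=\max(\pm u,0)$.

We will show that for large $\ell$ there are smooth initial data outside a strictly trapped surface $\Gamma$, which lies over the region $u>0$, with
\begin{equation}\label{eq:data}
E=\frac c6\,\frac{\int u_+^2}{\int u^2}\Big(1+O(\ell^{-2})\Big),\qquad
2\pi E-S_\Gamma\le\frac{\pi c}6\,\frac{\int|\partial u|^2}{\int u^2}\Big(1+O(\ell^{-1/4})\Big).
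\end{equation}
Here $S_\Gamma$ is the smallest Bekenstein-Hawking entropy of any surface that encloses $\Gamma$. All implicit constants below, and the positive constants $C$, are independent of $\ell$ and $R_T$.

\subsection{An exact solution of the constraints}

Take a slice with metric $g+r^2d\phi^2$, electric field $V\wedge r\,d\phi$, vanishing extrinsic curvature and vanishing dilaton momentum. The momentum constraint is then trivial. The remaining constraints are $\nabla\cdot(e^{-f}V)=0$ and
\begin{equation}\label{eq:ham}
2e^f\,\nabla\cdot(e^{-f}\nabla r)=\left(R_g+2\nabla^2f-|\nabla f|^2-\tfrac1{12}h^2-\tfrac12|V|^2\right)r .
\end{equation}
Equation \eqref{eq:ham} is linear in $r$. We keep $g$, $h$, $f$ and $V=-d\log Z$ as in \eqref{eq:bps}, for which $r=Z^{-1/2}$ is a solution. Then $r=KZ^{-1/2}$ is also a solution if $\nabla\cdot(e^{2\rho}\nabla K)=0$. So we take
\begin{equation}\label{eq:r}
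K=1+ve^{-2\rho},\qquad r=\frac{e^\rho+ve^{-\rho}}{2\sqrt w},
\end{equation}
where $v$ is a second bounded solution of \eqref{eq:w}. The slice ends on an axis where $K=0$. The choice $v=w=1$ gives BTZ with $r_+=1$, and $-v=w=1$ gives global $AdS_3$.

Near infinity these data are a slice of the static configuration with $A=(2-K)Z^{-1/2}$ and $B=Z^{-1}$. This configuration satisfies our boundary conditions, and solves the field equations up to relative order $e^{-4\rho}$. It has $r^2-A^2=v/w$, so
\begin{equation}\label{eq:Edata}
E=\frac c{12}\,\frac{\int(w+v)}{\int w}.
\end{equation}
The integrals are over the torus, and do not depend on $\rho$.

The entropy of a circularly symmetric surface is
\begin{equation}\label{eq:Sdata}
S=\frac{\pi c}3\,\frac{\int\varrho\,d\Sigma}{\int w},\qquad \varrho=\tfrac12\sqrt w\,\big(e^\rho+ve^{-\rho}\big),
\end{equation}
where $d\Sigma$ is its area element in the flat $(\rho,x)$ space.

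In general the axis is conical, with angle $2\pi|\nabla r|$. If $0<|\nabla r|<1$, the cone carries positive energy. We show in appendix \ref{app:smooth} that it can then be smoothed within type IIB supergravity, without changing the data outside an arbitrarily thin tube. Our task is to choose $v$ and $w$ so that $|\nabla r|<1$ on the axis, while wasting as little energy as possible.

\subsection{The profiles}

Let $s=\ell^{1/4}$, which will be the width of the wall between the two phases. Fix two smooth functions of one variable:
\begin{itemize}
\item $\theta_1(z)$ is odd, has $\theta_1'>0$, equals $z$ near $z=0$, and equals $z|z|$ for $|z|\ge1$.
\item $\theta_2(z)$ equals $z^2$ for $|z|\ge2$, and obeys $\theta_2>|\theta_1|$ for $|z|<2$.
\end{itemize}
We also need a weight $\chi$. In case (a) let $\chi=1$. In case (b) let $\chi$ be the sum of $\exp(-\sqrt{1+|x|^2/\ell^2})$ over its periodic images. In both cases $\int\chi=O(\ell^4)$, the $k$-th derivatives of $\chi$ are $O(\chi/\ell^k)$, and $\chi\ge C$ on the supports of $\partial u$ and $u_+$.

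We take $v$ and $w$ to be the bounded solutions of \eqref{eq:w} whose values at $\rho=0$ are
\begin{equation}\label{eq:profiles}
v_0=s^2\theta_1(u/s),\qquad w_0=s^2\theta_2(u/s)-u\,\partial^2u+\chi/s .
\end{equation}
Explicitly, $v=P_\rho v_0$ and $w=P_\rho w_0$, with $P_\rho=e^{-\rho D}$ and $D=\sqrt{1-\partial^2}-1$.

By the maximum principle $P_\rho$ preserves positivity. Since $u\,\partial^2u=O(1)$, we have $w\ge Cs^2$ and $v=O(\ell^2)$ for all $\rho\ge0$. In particular the axis lies at $\rho\le\log\ell+O(1)$.

We need sharper estimates for $0\le\rho\le3\log\ell$. The function $e^{C\rho/\ell^2}\chi$ is a supersolution of \eqref{eq:w} for a suitable $C$. Therefore $P_\rho$ in this range, and also $(2+D)^{-1}=\int_0^\infty e^{-2t}P_t\,dt$, preserve bounds of the form $O(\chi)$. The identity $-D=(2+D)^{-1}\partial^2$ then shows that each $\rho$ derivative is bounded like two $x$ derivatives.

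For $k\ge2$, the $k$-th derivatives of $v_0$ and $w_0$ are $O(\chi s^{2-k})$. Define $\epsilon=\chi s^{-2}\log^2\ell$, and note that $\epsilon\ll\chi/s$. Taylor expanding in $\rho$ and using \eqref{eq:w}, we get
\begin{equation}\label{eq:taylor}
v=v_0+\tfrac\rho2\,\partial^2v_0+O(\epsilon),\qquad \partial_\rho v=\tfrac12\partial^2v_0+O(\epsilon),\qquad \partial v=\partial v_0+O(s\epsilon),
\end{equation}
and the same for $w$. Finally, applying $P_\rho$ to the inequalities $w_0\pm v_0\ge-u\,\partial^2u+\chi/s$ gives
\begin{equation}\label{eq:margin}
w\ge|v|-u\,\partial^2u+\chi/s-O(\epsilon).
\end{equation}

\subsection{The axis and the trapped surface}

We keep the region where $K\ge0$ and which lies above the surface
\begin{equation}\label{eq:Gamma}
\Gamma:\qquad\rho=\tfrac18\log s+\beta(x),\qquad\beta=\tanh\big(u/\sqrt s\big).
\end{equation}
In this region $e^{2\rho}\ge Cs^{1/4}$ is large. Hence $e^{2\rho}+v$ is strictly increasing in $\rho$, and the axis is a smooth graph on which $\nabla r\ne0$.

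On the axis $e^{2\rho}=-v$ and $|\nabla r|^2=|\nabla K|^2/Z$. The condition $|\nabla r|<1$ becomes
\begin{equation}\label{eq:cone}
w-|v|>\partial_\rho v+\frac{(\partial_\rho v)^2+|\partial v|^2}{4|v|}.
\end{equation}
Where $|u|\le\frac32s$, the left-hand side is at least $Cs^2$, while the right-hand side is $O(s^2e^{-2\rho})=o(s^2)$. On the rest of the axis $u<-\frac32s$ and $v_0=-u^2$. There \eqref{eq:taylor} gives
\begin{equation}
\partial_\rho v=-u\,\partial^2u-|\partial u|^2+O(\epsilon),\qquad \frac{(\partial_\rho v)^2+|\partial v|^2}{4|v|}=|\partial u|^2+O(\epsilon),
\end{equation}
so \eqref{eq:cone} follows from \eqref{eq:margin}.

Next we check that $\Gamma$ is trapped. Its outward unit normal is $n=n_\rho(1,-\partial\beta)$, and its null expansion in the Einstein frame has the sign of $\Theta=\varrho^{-1}\nabla\cdot(\varrho n)$. The first two derivatives of $\beta$ and the gradient of $\log w$ all tend to zero uniformly, so
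\begin{equation}\label{eq:Theta}
\frac{\Theta}{n_\rho}=-1+\frac{2e^{2\rho}+\partial_\rho v-\partial\beta\cdot\partial v}{e^{2\rho}+v}+o(1).
\end{equation}
There are three regions to consider.
\begin{itemize}
\item For $u\le-\sqrt s$ we have $K<0$ on $\Gamma$, so this part is absent.
\item For $|u|\le\sqrt s$ we have $\partial\beta\cdot\partial v\ge C\sqrt s$, while $e^{2\rho}=O(s^{1/4})$ and $\partial_\rho v=O(1)$. The fraction in \eqref{eq:Theta} is negative.
\item For $u\ge\sqrt s$ we have $v\ge Cs^{3/2}$ and $|\partial v|/v=O(s^{-1/2})$. The fraction is $o(1)$.
\end{itemize}
Thus $\Theta<0$ everywhere on $\Gamma$.

The surface $\Gamma$ meets the axis in the second region, where the sign of the numerator in \eqref{eq:Theta} gives $n\cdot\nabla K<0$. The intersection is transverse, since $|\partial v|\ge Cs\gg e^{2\rho}$ there. Appendix \ref{app:smooth} uses these two facts to keep $\Gamma$ trapped when the axis is smoothed. If $\{u>0\}$ is a ball, then $\Gamma$ has topology $S^5\times S^3$.

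\subsection{The area of enclosing surfaces}

We bound $S_\Gamma$ using a conserved flow. Let $\zeta(z)$ be a smooth function that increases from $0$ for $z\le1$ to $1$ for $z\ge\frac32$. Define $y=u^2\zeta(u/s)$ and
\begin{equation}
Y^\rho=y+\frac{2\rho-1}4\,\partial^2y,\qquad Y^x=-\tfrac12\partial y .
\end{equation}
This vector field is divergence free in the flat $(\rho,x)$ space. It is supported in $u\ge s$, away from the axis. Its flux through any surface enclosing $\Gamma$ is therefore $\int y$.

We claim that $|Y|\le\varrho$. For $\rho\ge3\log\ell$ this holds because $\varrho\ge e^\rho/4$, while $|Y|=O(\ell^2+\rho)$. For smaller $\rho$ we have $v>0$ on the support of $Y$, and so $\varrho\ge\sqrt{vw}$. Where $s\le u\le\frac32s$, we have $\sqrt{vw}\ge u^2+Cs^2$ and $|Y|\le u^2+O(s)$, which suffices.

Where $u\ge\frac32s$, we have $y=v_0=u^2$. Equation \eqref{eq:taylor} gives
\begin{equation}
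Y^\rho=v-\tfrac12u\,\partial^2u-\tfrac12|\partial u|^2+O(\epsilon),\qquad |Y^x|=u|\partial u| .
\end{equation}
Expanding the square roots, and using \eqref{eq:margin} for the second relation, we find
\begin{equation}
|Y|=v-\tfrac12u\,\partial^2u+O(\epsilon),\qquad \sqrt{vw}\ge v-\tfrac12u\,\partial^2u+\frac{\chi}{2s}-O(\epsilon).
\end{equation}
This proves the claim.

The vector field $Y/\varrho$ lifts to the nine-dimensional slice, where it has norm at most one and is conserved with the weight $e^{-f}$. The resulting area bound thus also applies to surfaces with no symmetry. From \eqref{eq:Edata} and \eqref{eq:Sdata},
\begin{equation}
2\pi E-S_\Gamma\le\frac{\pi c}6\,\frac{\int(w_0+v_0)-2\int y}{\int w_0}.
\end{equation}
The wall $|u|\le2s$ has volume $O(s\ell^3)$, and $s^3\ell^3=\ell^4/s=\ell^{15/4}$. Integrating $-u\,\partial^2u$ by parts, we obtain
\begin{equation}
\begin{gathered}
\int(w_0+v_0)=2\int u_+^2+\int|\partial u|^2+O(\ell^{15/4}),\\
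\int y=\int u_+^2+O(\ell^{15/4}),\qquad \int w_0=\int u^2+O(\ell^4).
\end{gathered}
\end{equation}
Since $\int|\partial u|^2$ is of order $\ell^4$ and $\int u_+^2$ is of order $\ell^6$, this proves \eqref{eq:data}.

\section{The microcanonical ensemble for \texorpdfstring{$R\ll R_T$}{a large torus}}\label{sec:micro}

To pass from geometry to the CFT we make two assumptions.

The first is that initial data with energy $E$ and a trapped surface $\Gamma$ imply $S(E)\ge S_\Gamma$. This follows from the area theorem if cosmic censorship holds. It also has a holographic derivation that does not use censorship \cite{EW,EH}, applied to the minimal surface that encloses $\Gamma$.

The second is that typical states are described by a static solution of the form \eqref{eq:ansatz}, as they are in all the black hole phases proposed in \cite{AFM}. This gives $S(E)\le S_{\rm orb}(E)$. Only the first assumption is needed to exclude the lattice.

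\subsection{The entropy at intermediate energies}

Let $\mathcal E=6E/c$, and first hold $0<\mathcal E<1$ fixed. On the torus of unit radius, define
\begin{equation}\label{eq:Lambda}
\Lambda(\mathcal E)=\inf\left\{\frac{\int|\partial\hat u|^2}{\int\hat u^2}\ :\ \int\hat u_+^2=\mathcal E\int\hat u^2\right\}.
\end{equation}
Any trial function can be approximated by smooth functions that have zero as a regular value. By adding a small constant to $\hat u$ we can adjust the energy of the data to be exactly $E$. Case (a) of \eqref{eq:data}, together with \eqref{eq:sparse}, then gives
\begin{equation}\label{eq:two}
0\le2\pi E-S(E)\le\frac{\pi c}{6R_T^2}\big(\Lambda(\mathcal E)+o(1)\big)\qquad(R_T\to\infty).
\end{equation}

As a trial function take a slab, with one half-period of a sine on an interval of length $b$ and a negative half-period on the remaining length $2\pi-b$. The quotient in \eqref{eq:Lambda} is $\pi^2[\mathcal E/b^2+(1-\mathcal E)/(2\pi-b)^2]$. Minimizing over $b$,
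\begin{equation}
\Lambda(\mathcal E)\le\tfrac14\left(\mathcal E^{1/3}+(1-\mathcal E)^{1/3}\right)^3\le1 ,
\end{equation}
which proves \eqref{eq:main2}.

For $R_T^{-4}\ll\mathcal E\ll1$ we use case (b), with an arbitrarily good approximation to
\begin{equation}
\hat u=\begin{cases}\alpha\,J_1(j|x|)/|x|,&|x|\le1,\\ |x|^{-2}-1,&|x|\ge1,\end{cases}
\end{equation}
where $\alpha>0$. The inner part is the lowest Dirichlet mode of the unit ball, with eigenvalue $j^2$. Writing $M=\int\hat u_+^2$, we have $\int|\partial\hat u|^2=j^2M+4\pi^2$.

With $V_4=(2\pi R_T)^4$, the energy fixes $\ell$ through $\mathcal E=\ell^4M/V_4$ at leading order. The quotient in \eqref{eq:data} is then
\begin{equation}
\frac{\int|\partial u|^2}{\int u^2}=\sqrt{\frac{\mathcal E}{V_4}}\left(j^2\sqrt M+\frac{4\pi^2}{\sqrt M}\right).
\end{equation}
The bracket has its minimum $4\pi j$ at $M=4\pi^2/j^2$, and this gives \eqref{eq:main3}. The radius of the black hole along the torus is
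\begin{equation}\label{eq:radius}
\ell=\sqrt{2\pi j}\;\mathcal E^{1/4}R_T ,
\end{equation}
so the condition $1\ll\ell\ll R_T$ is exactly the stated range of energies.

\subsection{Why the lattice does not dominate}

A lattice with a fixed spacing is a cover of a fixed non-uniform solution on a smaller torus. It has some $\kappa>1$ that does not depend on $R_T$. By \eqref{eq:sparse}, its value of $S/E$ stays a finite distance below $2\pi$.

The same holds for the dilute lattice of \cite{AFM}. Consider a sequence of lattices of identical black holes, whose fields near each horizon converge smoothly to those of a fixed black hole. Let this black hole have a compact horizon that meets the axis, as the $S^5\times S^3$ horizon does. Keeping in \eqref{eq:idN} only a collar around each horizon, we get
\begin{equation}\label{eq:collar}
\kappa^2-1\ge\frac{\int_{\rm collar}\omega(1-N^2)\mathcal D_N}{2\pi T\int_{\rm horizon}e^{-f}r},
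\end{equation}
where both integrals refer to a single constituent.

The limit of the right-hand side is positive. Otherwise $\mathcal D_N$ would vanish in the collar, which would be a metric product with $W$ independent of $\psi$. Then \eqref{eq:harm} would reduce to an elliptic equation for $\log W$ on the horizon. But $\log W\to-\infty$ at the axis, so $\log W$ would have an interior maximum without being constant, which is impossible.

A lattice of black holes of fixed size therefore has $S\le2\pi E/\kappa_*$, for some $\kappa_*>1$ that is independent of their number and of $R_T$. The configurations of section \ref{sec:lower} have $S/E\to2\pi$, so they have the larger entropy whenever $c/R_T^4\ll E<c/6$.

The argument for the lattice in \cite{AFM} assumed that a heavy localized black hole grows as a power of $E$ in the AdS directions, and only logarithmically along the torus. Our black holes grow differently. Away from the wall, at the throat $e^{2\rho}=v$, the radius of the $\phi$ circle is $\sqrt{v/w}\approx1$ for every energy. The extent \eqref{eq:radius} along the torus grows as $E^{1/4}$.

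One can also see directly that there is no optimal size. Along any branch of static black holes with an axis, the first law and \eqref{eq:idW} give
\begin{equation}
\frac{d}{dE}\left(\frac SE\right)=\frac{F}{TE^2}>0 .
\end{equation}

\subsection{The resulting phase diagram}

For $E\gg c/R_T^4$ the leading entropy is $S_{\rm orb}(E)$. BTZ dominates for $E\ge c/6$. It is subdominant at any fixed $E/c<1/6$ once $R_T$ is large enough, so the transition to the BTZ phase tends to $E=c/6$ as $R_T\to\infty$.

We can also characterize the dominant solution below this transition without constructing it. At fixed $0<\mathcal E<1$, equations \eqref{eq:deficit} and \eqref{eq:two} imply $\kappa-1=O(R_T^{-2})$ and $1-\sqrt\eta=O(R_T^{-1})$. Then \eqref{eq:thermo} gives
\begin{equation}
T\to\frac1{2\pi},\qquad m\to\frac{6E}c .
\end{equation}
The temperature is pinned at the Hawking-Page value, and the fraction of the strings that lie behind the horizon grows linearly with the energy. This is the usual lever rule for two coexisting phases.

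\section{Conclusions and future directions}\label{sec:concl}

We found that static, circularly symmetric NS-NS black holes in $AdS_3\times S^3\times T^4$ always respect the sparseness condition, and that on a large torus phase-separated black holes saturate it. The leading entropy in this corner of the supergravity regime is then the same as at the free orbifold point.

The main open problem is to construct the static solutions. We conjecture that they attain the upper bound on $2\pi E-S$ in \eqref{eq:two}. The Euler-Lagrange equation for the quotient in \eqref{eq:data} is $-\partial^2u=\lambda_+u_+-\lambda_-u_-$, and it is natural to identify $\kappa^2=1+\lambda_+$ and $\eta^{-1}=1+\lambda_-$. With this identification the exact relations \eqref{eq:thermo} give, to first order, $2\pi E-S=\frac{\pi c}6\left(m\lambda_++(1-m)\lambda_-\right)$, which agrees with \eqref{eq:data}. This is a consistency check and not a derivation. If the conjecture is correct, the minimizers of \eqref{eq:Lambda} determine the shape of the horizon, and any transitions between balls, tubes and slabs.

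Section \ref{sec:upper} did not use the flatness of the torus, so the upper bound holds equally for $AdS_3\times S^3\times K3$. It would be interesting to extend it to solutions with R-R fields or with rotation, and to general initial data, where it would become a Penrose inequality.

\appendix

\section{Smoothing the axis}\label{app:smooth}

Here we fix $\ell$ and modify the data of section \ref{sec:lower} in a tube of radius $\delta\to0$ around the axis. We only need a compact portion of the axis, extending slightly behind $\Gamma$. In Gaussian coordinates $(\sigma,z)$ the metric of the slice is
\begin{equation}
d\sigma^2+\sigma^2a(\sigma,z)^2d\phi^2+\gamma(\sigma,z),
\end{equation}
with $0<a_0(z)\equiv a(0,z)<1$ by \eqref{eq:cone}. The Gauss law says that the seven-form $e^{-f}*_gV$ on the base is closed.

\subsection{The constraints}

First, we pull back $a$, $\gamma$, $f$ and this seven-form by a map $\sigma\mapsto\delta\,\tau(\sigma/\delta)$. Here $\tau(t)$ is smooth and non-decreasing, vanishes near $t=0$, and equals $t$ for $t\ge\frac12$. This preserves the Gauss law, and makes these fields independent of $\sigma$ near the axis.

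Second, we replace $d\sigma^2$ by $\nu^2d\sigma^2$, with $\nu=a_0^{\,\xi(\sigma/\delta)}$. We choose $\xi(t)$ smooth and even, with $\xi(0)=1$, $\xi''(0)<0$ and $\xi'<0$ on $(0,1)$. We take it proportional to $e^{-1/(1-t)}$ just below $t=1$, and zero for $t\ge1$. Because $\int dt/t$ diverges at the origin, we can also arrange that
\begin{equation}\label{eq:slow}
0\le\sigma\,\partial_\sigma\log\nu\le\tfrac12 .
\end{equation}
Now $\nu=a_0$ at $\sigma=0$, and all the fields are smooth at the axis.

Let $\mu=\mathcal R+2\nabla^2f-|\nabla f|^2-\frac1{12}h^2-\frac12|V|^2$, evaluated on the new nine-dimensional slice with scalar curvature $\mathcal R$. Before the modification $\mu=0$, which is \eqref{eq:ham}. Decomposing the curvature along the surfaces of constant $\sigma$, the $1/\sigma^2$ terms cancel, and we find
\begin{equation}
\mu=\frac{2\,\partial_\sigma\nu}{\nu^3\sigma}\big(1+O(\delta)\big)+\begin{cases}O(1/\delta),&\sigma\le\delta/2,\\ O(\xi/\delta),&\delta/2\le\sigma\le\delta .\end{cases}
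\end{equation}
In the second range we used the fact that the data differ from an exact solution only through $\nu$.

The first term is positive. It is at least of order $\delta^{-2}$ in the first range, and of order $|\xi'|\delta^{-2}$ in the second, where $\xi=O(|\xi'|)$. So for small $\delta$ we have $\mu>0$ inside the tube. Near its edge $\mu$ is $|\xi'|$ times a smooth positive function, and hence $\sqrt\mu$ is smooth everywhere.

We supply this energy density with the R-R axion. On the slice we set $C_0=0$ and choose its normal derivative so that $\frac12e^{2\Phi}\dot C_0^2=\mu$. The other R-R field strengths are zero. The Hamiltonian constraint then holds exactly, and the momentum and Gauss constraints are unaffected. The energy is unchanged, and so is the region where $Y\neq0$.

\subsection{The trapped surface}

Write $\Gamma$ as $G(\sigma,z)=0$, with $G>0$ outside. The two facts noted below \eqref{eq:Theta} say that $G_\sigma<0$ and $\partial_zG\ne0$ near the axis.

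Replace $G$ by $G(\hat\sigma(\sigma),z)$, where $\hat\sigma$ is smooth, even and convex, equals $\sigma$ for $\sigma\ge\delta$, and obeys $\hat\sigma'\ge\sigma/\delta$ for $0\le\sigma\le\delta$. The new surface is smooth. Its expansion in the tube is
\begin{equation}
\Theta=\frac1{\nu\sigma}\,\partial_\sigma\left(\frac{\sigma\,\hat\sigma'G_\sigma}{\sqrt{\hat\sigma'^2G_\sigma^2+\nu^2|\partial_zG|^2}}\right)+O(1).
\end{equation}
The expression in brackets is negative. By \eqref{eq:slow} and the convexity of $\hat\sigma$, its logarithmic derivative is at least $1/(2\sigma)-O(1)$. Therefore $\Theta\le-C'/\delta+O(1)$, with $C'>0$ independent of $\delta$. For small $\delta$ the surface is strictly trapped inside the tube, and outside the tube it is unchanged.

\end{document}
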